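\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bits}{\{-1,1\}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}

\title{Bounded Independence Fools Spectrahedra up to a Margin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pseudorandom generators (PRGs) for spectrahedra, the sets defined by a linear matrix inequality $\sum_{i=1}^n x_iA_i\preceq B$ in $k\times k$ matrices. Arunachalam and Yao \cite{AY} gave a PRG for the case where the $A_i$ are positive semidefinite and regular, and asked whether these assumptions can be removed. We remove both at the price of a margin. We show that $\poly(\log(nk/\eps)/\gamma)$-wise independence fools every spectrahedron with error $\eps$, up to a shift of $B$ by $\gamma\|\sum_iA_i^2\|^{1/2}I$. The dependence on the error is polylogarithmic, and the result holds for general product distributions. The main tool is a switching lemma for convex functions.

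As a consequence, polylogarithmic independence preserves the expected spectral norm of every sum of independent random matrices within a factor $1\pm o(1)$. Finally, we show that the margin is needed even for positive spectrahedra. Without it polylogarithmic independence fails, and any explicit PRG with a polylogarithmic seed would prove that $\mathbf{NP}$ has no polynomial-size formulas.
\end{abstract}

\section{Introduction}
Unconditional derandomization asks which tests can be fooled with few random bits, without any hardness assumption. Geometric tests have been a fruitful source of examples, in part because fooling them leads to deterministic counting algorithms. The basic object is the following.

\begin{definition}
A random variable $\mathbf y\in\bits^n$ \emph{fools} a class $\mathcal F$ of functions with error $\eps$ if $|\E f(\mathbf y)-\E f(\mathbf u)|\le\eps$ for all $f\in\mathcal F$, where $\mathbf u$ is uniform on $\bits^n$. An explicit map that samples $\mathbf y$ from $s$ uniform bits is a \emph{pseudorandom generator} (PRG) with \emph{seed length} $s$.
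\end{definition}

The simplest candidates are the \emph{$t$-wise uniform} distributions, in which any $t$ coordinates are uniformly distributed. They have seed length $O(t\log n)$ \cite{ABI}, and for small $t$ they fool DNFs \cite{Baz,Raz}, constant-depth circuits \cite{Bra} and halfspaces \cite{DGJSV}. We first recall what is known for spectrahedra, and then state our results in Section~\ref{sec:results}.

\subsection{Fooling Spectrahedra}
Let $A_1,\dots,A_n,B$ be real symmetric $k\times k$ matrices and write $A(x)=\sum_ix_iA_i$. The set $\{x:A(x)\preceq B\}$ is a \emph{spectrahedron} of size $k$. It is \emph{positive} if the $A_i$ are all positive semidefinite or all negative semidefinite.

Diagonal matrices give polytopes with $k$ facets. Harsha, Klivans, and Meka \cite{HKM} fooled \emph{regular} polytopes, in which no variable has large weight in any constraint. O'Donnell, Servedio, and Tan \cite{OST} removed this assumption and obtained seed length $\poly(\log k,1/\eps)\cdot\log n$.

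Arunachalam and Yao \cite{AY} began the study of the noncommutative case. Their generator applies to positive spectrahedra with $I\preceq\sum_iA_i^2\preceq MI$ and $\|A_i\|\le\poly(\eps/(M\log k))$. Its seed length is $\poly(\log k,\log n,M,1/\eps)$, and their bounds also depend on $\|B\|$. The proof uses an invariance principle for a smoothed indicator, which needs regularity, and then an anticoncentration bound, which also needs positivity. They asked whether regularity can be removed for positive spectrahedra, and whether arbitrary spectrahedra can be fooled.

\subsection{Our Contribution}\label{sec:results}
We show that the answer to both questions turns on whether one tolerates a small shift of the boundary.

\begin{definition}\label{def:margin}
We say that $\mathbf y$ \emph{$(\gamma,\eps)$-fools} the spectrahedron $A(x)\preceq B$ if, with $\sigma=\|\sum_iA_i^2\|^{1/2}$,
\[
\Pr[A(\mathbf u)\preceq B-\gamma\sigma I]-\eps\ \le\ \Pr[A(\mathbf y)\preceq B]\ \le\ \Pr[A(\mathbf u)\preceq B+\gamma\sigma I]+\eps .
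\]
We call $\gamma$ the \emph{margin}. The case $\gamma=0$ is ordinary fooling.
\end{definition}

Our main theorem is not specific to the cube. Call a sequence $X=(X_1,\dots,X_n)$ of independent random symmetric $k\times k$ matrices \emph{normalized} if
\[
\E X_i=0,\qquad \|X_i\|\le1,\qquad \Big\|\sum_i\E X_i^2\Big\|\le 1 .
\]
A \emph{$t$-wise copy} of $X$ is a sequence $Y$ in which any $t$ or fewer coordinates have the same joint law as in $X$. In particular, $X$ is a $t$-wise copy of itself.

\begin{theorem}\label{thm:main}
Let $\gamma,\eps\in(0,1)$ and $\Lambda=\ln(10nk/\eps)$. There is $t=(\Lambda/\gamma)^{O(1)}$ such that for every normalized $X$, any two $t$-wise copies $Y,Y'$ of $X$, and every symmetric $B$,
\[
\Pr\Big[\sum_iY_i\preceq B\Big]\le\Pr\Big[\sum_iY'_i\preceq B+\gamma I\Big]+\eps .
\]
\end{theorem}

The proof gives $t=O(\Lambda^{40}/\gamma^{20})$; we have not tried to optimize the exponents. The theorem has two consequences.

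\begin{enumerate}
\item \textbf{Generators for Arbitrary Spectrahedra.} Taking $X_i=\mathbf u_iA_i/\sigma$ gives the following.

\begin{corollary}\label{cor:prg}
For some $t=(\log(10nk/\eps)/\gamma)^{O(1)}$, every $t$-wise uniform distribution $(\gamma,\eps)$-fools every spectrahedron of size $k$. Hence there is an explicit generator with this guarantee and seed length $(\log(10nk/\eps)/\gamma)^{O(1)}$.
\end{corollary}

Nothing is assumed about positivity, regularity or $\|B\|$. For $\gamma=1/\poly\log(nk)$, the seed remains polylogarithmic even at quasipolynomially small error. If the probability that $\lambda_{\max}(A(\mathbf u)-B)$ lies in $[-\gamma\sigma,\gamma\sigma]$ is small, the corollary gives ordinary fooling.

\item \textbf{The Expected Norm of a Random Matrix.} For expectations, the normalization can be dropped entirely.

\begin{theorem}\label{thm:norm}
For $\gamma\in(0,1)$ there is $t=(\log(10nk)/\gamma)^{O(1)}$ with the following property. If $X_1,\dots,X_n$ are any independent integrable random real $k\times k$ matrices and $Y$ is a $t$-wise copy, then
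\[
(1-\gamma)\,\E\Big\|\sum_iX_i\Big\|\le\E\Big\|\sum_iY_i\Big\|\le(1+\gamma)\,\E\Big\|\sum_iX_i\Big\| .
\]
\end{theorem}

So every upper or lower bound on the expected norm of an independent sum carries over to bounded independence, however it was proved. By enumerating seeds, one can approximate $\E\|M+A(\mathbf u)\|$ within a factor $1\pm\gamma$ in deterministic quasipolynomial time, for any $\gamma\ge1/\poly\log(nk)$.
\end{enumerate}

We do not obtain ordinary fooling of all spectrahedra. Our last result explains why, and it applies already to positive spectrahedra and constant error.

\begin{theorem}\label{thm:barrier}
\leavevmode
\begin{enumerate}
\item[(a)] There is a constant $C$ such that, for infinitely many $n$, some $\Omega(\sqrt n)$-wise uniform distribution fails to $(n^{-C},1/3)$-fool a positive spectrahedron of size at most $n^C$.
\item[(b)] Let $G_n:\{0,1\}^{o(\sqrt n)}\to\bits^n$ be computable in time $\poly(n)$. Suppose that for every constant $C$ and all large $n$, its output $(n^{-C},1/3)$-fools all positive spectrahedra of size at most $n^C$. Then $\mathbf{NP}$ does not have polynomial-size formulas.
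\end{enumerate}
\end{theorem}

Thus a positive answer to either question of \cite{AY} with $\gamma=0$ would imply $\mathbf{NP}\not\subseteq\mathbf{NC}^1$. So would replacing the polynomial dependence on $1/\gamma$ in our seed length by a subpolynomial one.

\subsection{Overview of Our Approach}
Let $S=\sum_iX_i$. For a suitable matrix $M$, threshold $\theta$ and even integer $d=\poly(\Lambda/\gamma)$, the function
\[
F=\frac1{1+Z},\qquad Z=\Tr\Big[\Big(\frac{M+S}{\theta}\Big)^{d}\Big],
\]
is close to $1$ for typical $S\preceq B$ and close to $0$ when $S\not\preceq B+\gamma I$. Suppose that a low-degree function $g$ approximates $F$ extremely well in $L^2$. Since $Z$ has low degree, so does $(1-(1+Z)g)^2$, and this function bounds $(F-g)^2$ pointwise. The approximation therefore remains valid under bounded independence. So it suffices to show that $F$ has a very small Fourier tail.

This cannot follow from an invariance principle. Without regularity, a spectrahedron can express any CNF of width $w$ with margin $1/\sqrt w$, so we need an argument that covers CNFs. We proceed in two steps.

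The first step uses that $f=Z^{1/d}$ is convex. A subgradient at $x$ certifies a lower bound on $f$. After a random restriction, few of its large coordinates stay free, and its small free coordinates contribute little. The certificate thus becomes a short conjunction, and the restricted $f$ is close to a function whose level sets are narrow DNFs.

This approximation is crude: it determines $1+Z$ only up to a constant factor. The second step uses that $Z$ is a polynomial. On each level set we expand $1/(1+Z)$ in a Taylor series around the approximate value. The remainder decays geometrically, while the level sets have exponentially small Fourier tails. Both steps are carried out in Section~\ref{sec:approx}, and Section~\ref{sec:fool} derives Theorem~\ref{thm:main}. Theorems~\ref{thm:norm} and~\ref{thm:barrier} are proved in Sections~\ref{sec:norm} and~\ref{sec:barrier}.

\subsection{Other Related Work}
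Several of our ingredients have a history. Bounding an error by the square of a low-degree polynomial is central to \cite{Raz,Bra}. Deducing Fourier tails from random restrictions is due to Linial, Mansour, and Nisan \cite{LMN}. Splitting a linear form into large and small coordinates is standard for halfspaces \cite{DGJSV}, and \cite{OST} combines it with CNFs. There the linear forms are the $k$ given facets, while ours vary with the point. Taylor expansion after a restriction that makes a polynomial nearly constant appears in work on Gaussian polynomial threshold functions (PTFs) \cite{OST2,KM}.

Diakonikolas and Kane \cite{DK} recently showed that $\widetilde O(d^2/\eps^2)$-wise independence fools Gaussian PTFs of degree $d$, by an argument that also splits space according to the size of the polynomial. Applied to $Z$, their theorem gives a Gaussian analogue of Corollary~\ref{cor:prg}, with polynomial dependence on $1/\eps$. That dependence is unavoidable when bounded independence is used to fool PTFs. On the cube, the PTF generator of \cite{MZ} has seed length exponential in $d$.

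Bounded independence preserves low trace moments, which is a standard way to bound the norm of a pseudorandom matrix \cite{LS,MOP}. Such bounds can exceed the expected norm by a factor of order $\sqrt{\log k}$, for instance when $A_i=I/\sqrt n$. Wigderson and Xiao \cite{WX} and Wang, Lau, and Zhou \cite{WLZ} derandomize particular matrix concentration inequalities in polynomial time. Their algorithms attain the bound in the inequality, which need not be the true expectation. Meka \cite{Mek} gave a deterministic approximation scheme for the expected supremum of a finite Gaussian process, which is the diagonal Gaussian case.

\section{Preliminaries}
For a matrix, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_{(d)}$ is the Schatten $d$-norm. For a vector, $|\cdot|$ is the Euclidean norm.

\subsection{Fourier Analysis}
We follow \cite{OD}. A bounded measurable function on a product probability space has \emph{degree at most $D$} if it is a sum of bounded functions that each depend on at most $D$ coordinates. Such a function has the same expectation under all $D$-wise copies. Every bounded $F$ has an orthogonal (Efron--Stein) decomposition $F=\sum_jF^{=j}$ into levels, which on the cube is the Fourier decomposition. We write
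\[
\W^{j}(F)=\|F^{=j}\|_2^2,\qquad \W^{>D}(F)=\sum_{j>D}\W^j(F).
\]
Then $\W^{>D}(F)$ is the squared $L^2$ distance from $F$ to the functions of degree at most $D$. If $X'$ is obtained from $X$ by keeping each coordinate with probability $\kappa$ and otherwise resampling it, then
\begin{equation}\label{eq:stab}
\E[F(X)F(X')]=\sum_j\kappa^j\,\W^j(F).
\end{equation}

A \emph{$p$-random restriction} is a pair $(J,z)$, where $J\subseteq[n]$ contains each index independently with probability $p$, and $z$ is uniform on $\bits^{[n]\setminus J}$. We write $f_{J,z}(y)=f(y,z)$ for $y\in\bits^J$.

\begin{definition}
A real function $h$ on a cube has \emph{width $w$} if, for every $c\in\R$, the set $\{h\ge c\}$ is computed by a DNF whose terms have at most $w$ literals.
\end{definition}

\begin{fact}[{\cite{Has,LMN,Man}; see \cite[Chapter 4]{OD}}]\label{fact:dnf}
Let $g$ be a $\{0,1\}$-valued DNF of width $w$ and let $\xi\in(0,1/2]$. Then $\W^{>D}(g)\le\xi$ for some $D=O(w\log(1/\xi))$.
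\end{fact}

\subsection{Matrix Concentration}
We use the matrix Bernstein inequality in the following form.

\begin{fact}[\cite{Tro}]\label{fact:bern}
If $X$ is normalized and $u\ge1$, then
\[
\Pr\Big[\Big\|\sum_iX_i\Big\|\ge u\Big]\le2k\exp\Big(-\frac{u^2/2}{1+u/3}\Big)\le2ke^{-3u/8}.
\]
\end{fact}

For a unit vector $\phi$ we have $\sum_i(\phi^{\top}A_i\phi)^2\le\sum_i|A_i\phi|^2$. So by Cauchy--Schwarz,
\begin{equation}\label{eq:lip}
\|A(y)\|\le\Big\|\sum_iA_i^2\Big\|^{1/2}|y|\qquad\text{for all }y\in\R^n.
\end{equation}

\section{Low-Degree Approximation of Spectral Functions}\label{sec:approx}
Let $\Omega$ be the set of symmetric $k\times k$ matrices of norm at most $1$, and give $\Omega^n$ the law of a normalized sequence $X$. The goal of this section is the following tail bound.

\begin{theorem}\label{thm:tail}
Let $M$ be symmetric, let $\theta\ge1$, and let $d\ge2$ be even with $2^d\ge k$. On $\Omega^n$ define
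\[
Z=\theta^{-d}\Tr\Big[\Big(M+\sum_iX_i\Big)^d\Big],\qquad F=\frac1{1+Z}.
\]
Let $\ell\ge\max\{d,\ln(3nk)\}$ be an integer such that $1+Z\le e^\ell$ on $\Omega^n$. Then $\W^{>D}(F)\le38e^{-6\ell}$ for some $D=O(\ell^{10})$.
\end{theorem}

The proof uses three lemmas. The first is the switching lemma for convex functions.

\begin{lemma}\label{lem:switch}
Let $f:\R^n\to[0,\infty)$ be convex and $\sigma$-Lipschitz, where $\sigma>0$. For each $x\in\bits^n$ fix a subgradient $a(x)$ of $f$ at $x$, and suppose that $|\langle a(x),x\rangle|\le\omega$ for all but a $\delta$ fraction of $x$. Let $p\in(0,1)$, let $w\ge1$ be an integer, and put
\[
\eta=p\omega+7\sigma\sqrt{pw\ln(3n)}.
\]
Then there are functions $h_{J,z}:\bits^J\to[0,\max f_{J,z}]$ of width $w$ such that, for a $p$-random restriction $(J,z)$ and uniform $y\in\bits^J$,
\[
\Pr\big[\,|f_{J,z}(y)-h_{J,z}(y)|>\eta\,\big]\le\delta+4e^{-w/2}.
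\]
\end{lemma}

\begin{proof}
Define $\tau>0$ by $p\sigma^2=w\tau^2/4$, so that $w\tau=2\sigma\sqrt{pw}$. Let $T(J,x)=\{i\in J:|a_i(x)|>\tau\}$. Call the pair $(J,x)$ \emph{good} if
\begin{equation}\label{eq:good}
\sum_{i\in J}\min\Big\{1,\frac{a_i(x)^2}{\tau^2}\Big\}\le w
\qquad\text{and}\qquad
\Big|\sum_{i\in J\setminus T(J,x)}a_i(x)x_i\Big|\le p\omega+\frac54w\tau .
\end{equation}

We first show that most pairs are good. Fix $x$ with $|\langle a,x\rangle|\le\omega$, where $a=a(x)$, and note that $|a|\le\sigma$. Over the choice of $J$, the first sum in \eqref{eq:good} has independent terms in $[0,1]$ and mean at most $p\sigma^2/\tau^2=w/4$. It exceeds $w$ with probability at most $e^{(e-1)w/4-w}\le e^{-w/2}$. The mean of the second sum has absolute value at most
\[
p\Big(\omega+\sum_{i:|a_i|>\tau}|a_i|\Big)\le p\omega+\frac{p\sigma^2}{\tau}=p\omega+\frac{w\tau}4 .
\]
Its centered terms are independent and bounded by $\tau$, and its variance is at most $p\sigma^2=w\tau^2/4$. By Bernstein's inequality, it deviates from its mean by more than $w\tau$ with probability at most $2e^{-6w/7}$. Hence, for uniform $x$, the pair $(J,x)$ is good except with probability $\delta+3e^{-w/2}$.

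Now fix $(J,z)$. The \emph{pattern} of a point $x$ is the pair $(T,x_T)$ with $T=T(J,x)$. Consider the points $x$ that extend $z$ and for which $(J,x)$ is good. They satisfy $|T|\le w$, so they have at most $(3n)^w$ distinct patterns. For each such pattern $(T,b)$, let $x^{T,b}$ maximize $f$ among these points with that pattern. Define
\[
h_{J,z}(y)=\max\big(\{0\}\cup\{f(x^{T,b}):y_T=b\}\big).
\]
This function has width $w$ and the required range. If $(J,(y,z))$ is good, then $h_{J,z}(y)\ge f(y,z)$.

For the reverse inequality, fix a pattern and write $x^*=x^{T,b}$ and $a=a(x^*)$. If $y_T=b$, convexity gives
\begin{equation}\label{eq:subgrad}
f(y,z)\ge f(x^*)+\sum_{i\in J\setminus T}a_iy_i-\sum_{i\in J\setminus T}a_ix^*_i .
\end{equation}
The last sum is bounded by \eqref{eq:good}, which also gives $\sum_{i\in J\setminus T}a_i^2\le w\tau^2$. By Hoeffding's inequality, the first sum in \eqref{eq:subgrad} is below $-2w\tau\sqrt{\ln(3n)}$ with probability at most $(3n)^{-2w}$ over $y$. Take a union bound over the patterns. Except with probability $(3n)^{-w}\le e^{-w}$,
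\[
h_{J,z}(y)\le f(y,z)+p\omega+\frac54w\tau+2w\tau\sqrt{\ln(3n)}\le f(y,z)+\eta .
\]
Since $(y,z)$ is uniform and independent of $J$, adding the two failure probabilities proves the lemma.
\end{proof}

The second lemma turns a crude approximation of $f$ into a very accurate approximation of $1/(1+f^d)$.

\begin{lemma}\label{lem:taylor}
Let $2\le d\le\ell$ be integers. Let $f$ be a nonnegative function on a cube such that $f^d$ has degree at most $d$ and $1+f^d\le e^\ell$. Let $h$ have width $w\ge1$ and values in $[0,\max f]$, and put $\rho=\Pr[\,|f-h|>1/(8d)\,]$. Then
\[
\W^{>D_0}\Big(\frac1{1+f^d}\Big)\le8e^{-6\ell}+2\rho e^{6\ell^2},
\]
where $D_0=C_0w\ell^2$ for an absolute integer constant $C_0$.
\end{lemma}

\begin{proof}
Write $F=1/(1+f^d)$ and $r=3\ell$. Let $c_j=j/(8d)$. The sets $E_j=\{c_j\le h<c_{j+1}\}$, for integers $0\le j\le8de^\ell$, partition the cube. Define
\[
q_j=1-\frac{1+f^d}{1+c_j^d},\qquad P_j=\frac1{1+c_j^d}\sum_{s=0}^{r-1}q_j^s .
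\]
Thus $P_j$ is the Taylor polynomial of $1/(1+Z)$ at $Z=c_j^d$, evaluated at $Z=f^d$. It has degree at most $rd$, and the remainder is
\[
F-P_j=Fq_j^r .
\]

We have $|q_j|\le e^\ell$ everywhere. At a point of $E_j$ where $|f-h|\le1/(8d)$, we have $|f-c_j|\le1/(4d)$. The function $s\mapsto\ln(1+s^d)$ is $d$-Lipschitz on $[0,\infty)$, so at such a point $|q_j|\le e^{1/4}-1\le1/e$. Since $0\le F\le1$, it follows that
\[
\Big\|F-\sum_j1_{E_j}P_j\Big\|_2\le e^{-3\ell}+\sqrt\rho\,e^{3\ell^2}.
\]

Each $1_{E_j}$ is a difference of two DNFs of width $w$, and $\sum_j\|P_j\|_\infty\le e^{O(\ell^2)}$. Apply Fact~\ref{fact:dnf} with $\xi=e^{-C\ell^2}$ for a large constant $C$. We obtain polynomials $g_j$ of degree $O(w\ell^2)$ with $\sum_j\|(1_{E_j}-g_j)P_j\|_2\le e^{-3\ell}$. The polynomial $\sum_jg_jP_j$ has degree $O(w\ell^2)$, and its $L^2$ distance from $F$ is at most $2e^{-3\ell}+\sqrt\rho\,e^{3\ell^2}$. Squaring gives the claim.
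\end{proof}

The third lemma is the restriction argument of \cite{LMN}, combined with a standard symmetrization that replaces a product space by a random cube inside it.

\begin{lemma}\label{lem:restrict}
Let $F$ be bounded on $\Omega^n$. Let $X^{+1},X^{-1}$ be independent samples of $X$, and define $G(x)=F(X_1^{x_1},\dots,X_n^{x_n})$ on $\bits^n$. Let $(J,z)$ be an independent $p$-random restriction. If $D_0\ge4$ and $D\ge4D_0/p$, then
\[
\W^{>D}(F)\le2\,\E\,\W^{>D_0}(G_{J,z}).
\]
\end{lemma}

\begin{proof}
Let $y,y'\in\bits^J$ be uniform and $\lambda$-correlated, where $\lambda\in[0,1]$. Consider the two points of $\Omega^n$ selected by $(y,z)$ and $(y',z)$. Independently for each $i$, their $i$-th coordinates are the same sample with probability $1-p/2+p\lambda/2$, and are independent samples otherwise. Applying \eqref{eq:stab} on both spaces gives
\[
\sum_s\lambda^s\,\E\,\W^s(G_{J,z})=\sum_j(1-p/2+p\lambda/2)^j\,\W^j(F).
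\]
Comparing coefficients of $\lambda$, we get
\[
\E\,\W^{>D_0}(G_{J,z})=\sum_j\Pr[\mathrm{Bin}(j,p/2)>D_0]\,\W^j(F).
\]
For $j>D$ the binomial has mean at least $2D_0\ge8$. By Chebyshev's inequality, it exceeds $D_0$ with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Draw $X^{+1},X^{-1}$ as in Lemma~\ref{lem:restrict}, and put
\[
A_i=\frac{X_i^{+1}-X_i^{-1}}2,\qquad \widetilde M=M+\sum_i\frac{X_i^{+1}+X_i^{-1}}2,\qquad f(x)=\frac{\|\widetilde M+A(x)\|_{(d)}}\theta .
\]
The function $f$ is convex on $\R^n$, and $f^d$ is a polynomial of degree at most $d$. On the cube, $1+f^d\le e^\ell$ and $G=1/(1+f^d)$.

We have $0\preceq A_i^2\preceq I$ and $\sum_i\E A_i^4\preceq\sum_i\E A_i^2\preceq I/2$. So the sequence $(A_i^2-\E A_i^2)_i$ is normalized. By Fact~\ref{fact:bern} with $u=19\ell$, and since $2k\le e^\ell$,
\begin{equation}\label{eq:tame}
\Big\|\sum_iA_i^2\Big\|\le v:=20\ell
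\end{equation}
holds except with probability $e^{-6\ell}$. Fix samples that satisfy \eqref{eq:tame}.

Since $k^{1/d}\le2$ and $\theta\ge1$, we have $|f(x+y)-f(x)|\le2\|A(y)\|$ for all $x,y\in\R^n$. By \eqref{eq:lip}, $f$ is $\sigma$-Lipschitz with $\sigma=2\sqrt v$. Taking $y=\pm x$ shows that every subgradient $a$ at $x$ satisfies $|\langle a,x\rangle|\le2\|A(x)\|$. For uniform $x$ the sequence $(x_iA_i/\sqrt v)_i$ is normalized. So Fact~\ref{fact:bern} with $u=38\ell^2$ verifies the hypothesis of Lemma~\ref{lem:switch} with
\[
\omega=76\ell^2\sqrt v,\qquad\delta=e^{-13\ell^2}.
\]

Take $w=26\ell^2$ and $p=c/\ell^6$. If the absolute constant $c>0$ is small enough, then
\[
\eta=O\big(p\ell^{5/2}+\sqrt p\,\ell^2\big)\le\frac1{8\ell}\le\frac1{8d}.
\]
Apply Lemma~\ref{lem:taylor} to $f_{J,z}$ and $h_{J,z}$. By Lemma~\ref{lem:switch}, the average of $\rho$ over $(J,z)$ is at most $5e^{-13\ell^2}$. Hence, with $D_0=C_0w\ell^2=O(\ell^4)$,
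\[
\E_{J,z}\W^{>D_0}(G_{J,z})\le8e^{-6\ell}+10e^{-7\ell^2}\le18e^{-6\ell}.
\]
When \eqref{eq:tame} fails, we bound this weight by $1$. The overall expectation is then at most $19e^{-6\ell}$. Lemma~\ref{lem:restrict} finishes the proof with $D=\lceil4D_0/p\rceil=O(\ell^{10})$.
\end{proof}

\section{From Fourier Tails to Bounded Independence}\label{sec:fool}
\subsection{Fooling Reciprocals}
We first show that for the reciprocal of a low-degree function, a Fourier tail bound is enough for fooling.

\begin{lemma}\label{lem:recip}
Let $Z\ge0$ have degree at most $d$, suppose that $1+Z\le e^\ell$, and let $F=1/(1+Z)$. For every $2(D+d)$-wise copy $Y$ of $X$,
\[
|\E F(Y)-\E F(X)|\le e^\ell\sqrt{\W^{>D}(F)} .
\]
\end{lemma}

\begin{proof}
Let $g=\sum_{j\le D}F^{=j}$, so that $\E g(Y)=\E g(X)=\E F(X)$. The function
\[
Q=1-(1+Z)g=(1+Z)(F-g)
\]
has degree at most $D+d$ and satisfies $|F-g|\le|Q|\le e^\ell|F-g|$ pointwise. Therefore
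\[
\E[(F-g)^2(Y)]\le\E Q(Y)^2=\E Q(X)^2\le e^{2\ell}\,\W^{>D}(F),
\]
and the claim follows from Cauchy--Schwarz.
\end{proof}

\subsection{Fooling Linear Matrix Inequalities}
It remains to choose $M$, $\theta$ and $d$. To keep $d$ independent of $\|B\|$, we truncate the spectrum of $B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be an even integer in $[2\Lambda,3\Lambda]$ and let $R=27\Lambda$. Integrating Fact~\ref{fact:bern} gives
\[
\E\Tr\Big[\Big(\sum_iX_i\Big)^q\Big]\le k\big(1+2k(8/3)^qq!\big)\le3k^2(3q)^q .
\]
This trace has degree at most $q$, so the bound also holds for $Y$ when $t\ge q$. By Markov's inequality,
\begin{equation}\label{eq:R}
\Pr\Big[\Big\|\sum_iY_i\Big\|>R\Big]\le3k^23^{-q}\le\eps/10 .
\end{equation}
Put $H=-B$. If $\lambda_{\max}(H)>R$, then $S\preceq B$ forces $\|S\|>R$, and the theorem follows from \eqref{eq:R}. So assume $H\preceq RI$.

Let $K=R+4R^2/\gamma$. Obtain $H'\succeq H$ by raising every eigenvalue of $H$ below $-K$ to $-K$. We claim that
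\begin{equation}\label{eq:clip}
S\preceq B\ \text{ and }\ \|S\|\le R\quad\Longrightarrow\quad H'+S\preceq(\gamma/4)I .
\end{equation}
Write a vector as $\phi=\phi_1+\phi_2$, where $\phi_2$ lies in the span of the modified eigenvectors and $\phi_1$ is orthogonal to that span. Since $\phi_1^{\top}(H+S)\phi_1\le0$,
\[
\phi^{\top}(H'+S)\phi\le2R|\phi_1||\phi_2|-(K-R)|\phi_2|^2\le\frac{R^2}{K-R}|\phi_1|^2\le\frac\gamma4|\phi|^2 ,
\]
which proves \eqref{eq:clip}.

Now set $M=H'+(K+R)I$ and $\theta=K+R+\gamma/2$, and let $d$ be the least even integer with $d\ge4\theta\Lambda/\gamma$. The eigenvalues of $M$ lie in $[R,K+2R]$. Define $Z$ and $F$ as in Theorem~\ref{thm:tail}, and let $S$ be the sum of the coordinates of a point of $\Omega^n$.
\begin{itemize}
\item If $S\preceq B$ and $\|S\|\le R$, then $0\preceq M+S\preceq(\theta-\gamma/4)I$ by \eqref{eq:clip}. Hence $Z\le ke^{-d\gamma/(4\theta)}\le\eps/10$.
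\item If $S\not\preceq B+\gamma I$, then $\lambda_{\max}(M+S)>\theta+\gamma/2$. Hence $Z\ge e^{d\gamma/(4\theta)}\ge10/\eps$.
\end{itemize}
Consequently,
\begin{equation}\label{eq:sandwich}
1[S\preceq B,\ \|S\|\le R]-\eps/10\ \le\ F\ \le\ 1[S\preceq B+\gamma I]+\eps/10 .
\end{equation}

On $\Omega^n$ we have $\|M+S\|/\theta\le3n$, so $1+Z\le2k(3n)^d$. Theorem~\ref{thm:tail} therefore applies with $\ell=\lceil2d\Lambda\rceil=O(\Lambda^4/\gamma^2)$. Take $t=2(D+d)=O(\ell^{10})$, which is at least $q$. By Lemma~\ref{lem:recip}, both $\E F(Y)$ and $\E F(Y')$ are within $7e^{-2\ell}\le\eps/10$ of $\E F(X)$. Combining this with \eqref{eq:R} and \eqref{eq:sandwich}, we obtain
\[
\Pr\Big[\sum_iY_i\preceq B\Big]\le\E F(Y)+\frac\eps5\le\E F(Y')+\frac{2\eps}5\le\Pr\Big[\sum_iY_i'\preceq B+\gamma I\Big]+\frac\eps2 .\qedhere
\]
\end{proof}

\section{The Expected Norm of a Sum of Random Matrices}\label{sec:norm}
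We first treat normalized sums, and then reduce the general case to them by truncation.

\begin{lemma}\label{lem:additive}
For $\beta\in(0,1)$ there is $t=(\log(10nk)/\beta)^{O(1)}$ such that for every normalized $X$, every $t$-wise copy $Y$ and every symmetric $M$,
\[
\Big|\,\E\Big\|M+\sum_iY_i\Big\|-\E\Big\|M+\sum_iX_i\Big\|\,\Big|\le2\beta .
\]
\end{lemma}

\begin{proof}
Call the two norms $N_Y$ and $N_X$. The event $\|M+S\|\le u$ is the same as
\[
\diag(S,-S)\preceq\diag(uI-M,\,uI+M),
\]
and the sequence $(\diag(X_i,-X_i))_i$ is normalized. So Theorem~\ref{thm:main} with $\eps=\beta/(2n)$ gives $\Pr[N_Y\le u]\le\Pr[N_X\le u+\beta]+\eps$ for all $u$. Both norms lie in $[\|M\|-n,\|M\|+n]$. Integrating over this interval gives $\E N_X-\E N_Y\le\beta+2n\eps=2\beta$. The other direction is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Replacing each matrix $Q$ by $\left(\begin{smallmatrix}0&Q\\Q^{\top}&0\end{smallmatrix}\right)$, we may assume that all matrices are symmetric. Collecting the means, we write the sum as $M+\sum_iX_i$ with $\E X_i=0$. If its expected norm is zero, all summands are constant and there is nothing to prove. Otherwise we scale so that it equals $1$. We will prove an error bound of $37\gamma$, which suffices after rescaling $\gamma$.

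Let $T=8/\gamma$ and let $\chi_i$ be the indicator of $\|X_i\|>T$. Split $X_i=U_i+V_i$ with $U_i=\chi_iX_i$. By Jensen's inequality, $\|M\|\le1$, and so $\E\|\sum_iX_i\|\le2$. Symmetrization gives $\E\|\sum_is_iX_i\|\le4$ for independent uniform signs $s_i$. For fixed matrices, deleting terms from a randomly signed sum cannot increase its expected norm. Hence
\begin{equation}\label{eq:sym}
\E\max_i\|X_i\|\le4,\qquad\E\Big\|\sum_is_iV_i\Big\|\le4 .
\end{equation}
By the first bound, all $\chi_i$ vanish with probability at least $1-\gamma/2$. By independence,
\begin{equation}\label{eq:big}
\sum_i\E\chi_i\le-\ln(1-\gamma/2)\le\gamma,\qquad m:=\sum_i\E\|U_i\|\le2\,\E\max_i\|X_i\|\le8 .
\end{equation}

Next we bound the variance of the $V_i$. Fix a unit vector $\phi$ and let $N=\sum_i|V_i\phi|^2$. By Khintchine's inequality in Hilbert space and \eqref{eq:sym}, $\E\sqrt N\le4\sqrt3<7$. Also $\operatorname{Var}N\le T^2\,\E N$. If $\E N>8T^2$, then Chebyshev's inequality gives $N\ge4T^2$ with probability at least $1/2$. Then $\E\sqrt N\ge T\ge8$, a contradiction. So $\|\sum_i\E V_i^2\|\le8T^2$, and the sequence $((V_i-\E V_i)/(3T))_i$ is normalized.

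Let $P=M+\sum_iV_i$, and choose $t$ so that Lemma~\ref{lem:additive} applies to $(t-1)$-wise copies with $\beta=\gamma/(6T)$. Under any such copy, $\E\|P\|$ and each $\E\|P-V_j\|$ are within $\gamma$ of their values under $X$. Under $X$, Jensen's inequality gives
\[
\E\|P-V_j\|\le\E\Big\|M+\sum_{i\ne j}X_i\Big\|+m\le9 .
\]
The triangle inequality gives the pointwise bound
\[
0\le\|P\|+\sum_i\|U_i\|-\Big\|P+\sum_iU_i\Big\|\le2\sum_j\chi_j\Big(\|P-V_j\|+\sum_{i\ne j}\|U_i\|\Big).
\]
In a $t$-wise copy conditioned on $\chi_j=1$, the other coordinates form a $(t-1)$-wise copy. By \eqref{eq:big}, the right side therefore has expectation at most $2\gamma(10+8)=36\gamma$.

Thus, under either $X$ or $Y$, the expected norm of the full sum lies between $\E\|P\|+m-36\gamma$ and $\E\|P\|+m$. The two values of $\E\|P\|$ differ by at most $\gamma$, which proves the bound $37\gamma$.
\end{proof}

\section{Lower Bounds via Monotone Formulas}\label{sec:barrier}
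In this section we prove Theorem~\ref{thm:barrier}. We read $x_i=1$ as true. The first lemma uses the standard description of connectivity by graph Laplacians.

\begin{lemma}\label{lem:network}
Suppose that $\mathbf y$ $(\gamma,\eps)$-fools all positive spectrahedra of size at most $s+1$, where $\gamma\le1/(2s^3)$. Then $\mathbf y$ fools all monotone formulas with $s$ leaves with error $\eps$.
\end{lemma}

\begin{proof}
Turn the formula $\Phi$ into a series-parallel network with terminals $a,b$, using series composition for AND and parallel composition for OR. It has $s$ edges, each labeled by a variable, and at most $s+1$ vertices. We have $\Phi(x)=1$ exactly when the true edges connect $a$ to $b$.

For a pair $e=\{u,v\}$ of vertices, let $L_e$ be the matrix of the quadratic form $(\phi_u-\phi_v)^2$. Put
\[
A_i=-\frac12\sum_{e\text{ labeled }i}L_e,\qquad B=\frac12\sum_eL_e-\frac1sL_{\{a,b\}} .
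\]
This spectrahedron is positive, $\sigma\le\sum_i\|A_i\|\le s$, and
\[
B-A(x)=\sum_{e\text{ true}}L_e-\frac1sL_{\{a,b\}} .
\]
If $\Phi(x)=1$, then Cauchy--Schwarz along a true path shows that this matrix is positive semidefinite. If $\Phi(x)=0$, the indicator vector of the component of $a$ shows that it has an eigenvalue at most $-1/s^2<-\gamma\sigma$. So $A(x)\preceq B$ and $A(x)\preceq B+\gamma\sigma I$ both compute $\Phi$. Now use the upper bound of Definition~\ref{def:margin} for the first spectrahedron and the lower bound for the second.
\end{proof}

\begin{remark}
The proof shows that positive spectrahedra include noise-sensitive functions such as recursive majority. So the noise sensitivity bound stated in the introduction of \cite{AY} cannot hold without further hypotheses. Our proofs use no result from that paper.
\end{remark}

The second lemma turns general formulas into a monotone test with constant advantage. Let $b$ be even and $n=32b^2$, and split $x\in\bits^n$ into $m=32b$ blocks $x^1,\dots,x^m$ of length $b$. The \emph{middle slice} consists of the strings in $\bits^b$ with exactly $b/2$ true coordinates. Its measure is $\alpha\ge1/\sqrt{2b}$.

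\begin{lemma}\label{lem:slice}
Suppose that for each $j$, the block $\mathbf y^j$ always lies in a set $E_j$ that contains at most half of the middle slice and has a De Morgan formula of size at most $s$. Then some monotone formula of size $\poly(s,b)$ is not fooled by $\mathbf y$ with error $1/3$.
\end{lemma}

\begin{proof}
Let $g(u)=1$ if at least $b/2$ coordinates of $u$ are true, and $g(u)=0$ otherwise. Let $g_j$ equal $1_{E_j}$ on the middle slice and $g$ elsewhere.

Threshold functions have monotone formulas of polynomial size \cite{Val}. On the middle slice, $u_i$ is false exactly when at least $b/2$ of the other coordinates are true. Following Berkowitz \cite{Ber}, substitute this threshold for each negated variable in the formula for $E_j$. The result is a monotone formula $\psi_j$ that agrees with $1_{E_j}$ on the slice. Then $g_j$ is the OR of $g\wedge\psi_j$ and the threshold at $b/2+1$. Hence the functions
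\[
\Phi(x)=1\Big[\sum_jg(x^j)\ge m\big(\E g-\tfrac\alpha4\big)\Big],\qquad
\Phi'(x)=1\Big[\sum_jg_j(x^j)\ge m\big(\E g-\tfrac\alpha4\big)\Big]
\]
have monotone formulas of size $\poly(s,b)$.

The two functions agree on the support of $\mathbf y$. Under the uniform distribution, $\E g_j\le\E g-\alpha/2$. Since $e^{-m\alpha^2/8}\le e^{-2}$, Hoeffding's inequality gives $\E\Phi(\mathbf u)\ge1-e^{-2}$ and $\E\Phi'(\mathbf u)\le e^{-2}$. These values differ by more than $2/3$, so $\mathbf y$ cannot fool both functions with error $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
For (a), take $b\equiv2\pmod4$. Let $E$ be the set of strings whose first $b/2$ coordinates have product $1$, and let the blocks of $\mathbf y$ be independent and uniform in $E$. Then $\mathbf y$ is $(b/2-1)$-wise uniform. Negating all coordinates preserves the middle slice and exchanges $E$ with its complement, so $E$ contains exactly half of the slice. Parity has formulas of size $O(b^2)$, so Lemmas~\ref{lem:slice} and~\ref{lem:network} give the claim.

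For (b), we use the range of the generator as a hard function, as in \cite{NW}. Let $E_j$ be the set of possible $j$-th blocks of the output of $G_n$, where $n=32b^2$. Then $|E_j|\le2^{o(b)}$, which is less than half the size of the middle slice for large $b$. The language $\{(u,j):u\in E_j\}$ is in $\mathbf{NP}$, with the seed as a witness. If it had polynomial-size formulas, then each $E_j$ would have a formula of size $\poly(b)$. Lemmas~\ref{lem:slice} and~\ref{lem:network} would then contradict the assumption on $G_n$.
\end{proof}

\section{Discussion and Open Questions}
We have shown that polylogarithmic independence fools every spectrahedron at any inverse polylogarithmic margin, and that reaching all inverse polynomial margins would require a breakthrough in formula lower bounds. The most immediate question is quantitative. Our exponents are large, partly because Lemmas~\ref{lem:taylor} and~\ref{lem:recip} bound $Z$ by its worst-case value. Does $t=\gamma^{-2}\poly\log(k/\eps)$ suffice in Theorem~\ref{thm:main}, with no dependence on $n$?

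It would also be useful to identify natural classes of spectrahedra with enough anticoncentration for Corollary~\ref{cor:prg} to give ordinary fooling. Finally, the algorithm from Theorem~\ref{thm:norm} takes quasipolynomial time. We do not know whether the expected norm of a matrix Rademacher series has a deterministic polynomial-time approximation scheme.

\begin{thebibliography}{DGJSV10}
\bibitem[ABI86]{ABI} N. Alon, L. Babai, and A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms}, 1986.
\bibitem[AY22]{AY} S. Arunachalam and P. Yao. Positive spectrahedra: invariance principles and pseudorandom generators. \emph{STOC}, 2022. arXiv:2101.08141.
\bibitem[Baz09]{Baz} L. Bazzi. Polylogarithmic independence can fool DNF formulas. \emph{SIAM J. Comput.}, 2009.
\bibitem[Ber82]{Ber} S. Berkowitz. On some relationships between monotone and non-monotone circuit complexity. Technical report, University of Toronto, 1982.
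\bibitem[Bra10]{Bra} M. Braverman. Polylogarithmic independence fools $\mathrm{AC}^0$ circuits. \emph{J. ACM}, 2010.
\bibitem[DGJSV10]{DGJSV} I. Diakonikolas, P. Gopalan, R. Jaiswal, R. Servedio, and E. Viola. Bounded independence fools halfspaces. \emph{SIAM J. Comput.}, 2010.
\bibitem[DK26]{DK} I. Diakonikolas and D. Kane. Near-optimal independence for fooling Gaussian PTFs. arXiv:2612.47788, 2026.
\bibitem[H\aa s86]{Has} J. H{\aa}stad. Almost optimal lower bounds for small depth circuits. \emph{STOC}, 1986.
\bibitem[HKM12]{HKM} P. Harsha, A. Klivans, and R. Meka. An invariance principle for polytopes. \emph{J. ACM}, 59(6), 2012.
\bibitem[KM22]{KM} Z. Kelley and R. Meka. Random restrictions and PRGs for PTFs in Gaussian space. \emph{CCC}, 2022.
\bibitem[LMN93]{LMN} N. Linial, Y. Mansour, and N. Nisan. Constant depth circuits, Fourier transform, and learnability. \emph{J. ACM}, 1993.
\bibitem[LS07]{LS} S. Lovett and S. Sodin. Almost Euclidean sections of the $N$-dimensional cross-polytope using $O(N)$ random bits. arXiv:math/0701102, 2007.
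\bibitem[Man95]{Man} Y. Mansour. An $O(n^{\log\log n})$ learning algorithm for DNF under the uniform distribution. \emph{J. Comput. Syst. Sci.}, 1995.
\bibitem[Mek12]{Mek} R. Meka. A PTAS for computing the supremum of Gaussian processes. \emph{FOCS}, 2012.
\bibitem[MOP20]{MOP} S. Mohanty, R. O'Donnell, and P. Paredes. Explicit near-Ramanujan graphs of every degree. \emph{STOC}, 2020.
\bibitem[MZ13]{MZ} R. Meka and D. Zuckerman. Pseudorandom generators for polynomial threshold functions. \emph{SIAM J. Comput.}, 2013.
\bibitem[NW94]{NW} N. Nisan and A. Wigderson. Hardness vs.\ randomness. \emph{J. Comput. Syst. Sci.}, 1994.
\bibitem[O'D14]{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[OST19]{OST} R. O'Donnell, R. Servedio, and L.-Y. Tan. Fooling polytopes. \emph{STOC}, 2019.
\bibitem[OST20]{OST2} R. O'Donnell, R. Servedio, and L.-Y. Tan. Fooling Gaussian PTFs via local hyperconcentration. \emph{STOC}, 2020.
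\bibitem[Tro12]{Tro} J. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 2012.
\bibitem[Val84]{Val} L. Valiant. Short monotone formulae for the majority function. \emph{J. Algorithms}, 1984.
\bibitem[WLZ26]{WLZ} R. Wang, L. C. Lau, and H. Zhou. Derandomizing matrix concentration inequalities from free probability. arXiv:2601.08111, 2026.
\bibitem[WX08]{WX} A. Wigderson and D. Xiao. Derandomizing the Ahlswede--Winter matrix-valued Chernoff bound using pessimistic estimators, and applications. \emph{Theory of Computing}, 2008.
\end{thebibliography}

\end{document}
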